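\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title[A highly arc transitive digraph from one equation]{Constructing a highly arc transitive digraph from one equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short disproof of the conjecture of Cameron, Praeger and Wormald on highly arc transitive digraphs with finite fibers, which was first disproved by DeVos, Mohar and \v{S}\'amal and by Neumann. Our counterexample is defined by the equation $z+x'=yy'$ over the field with two elements, and its high arc transitivity follows from one substitution. It has fibers of size $8$ and valency $4$, and both numbers are least possible.
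\end{abstract}
\maketitle

\section{Introduction}

In a highly arc transitive digraph, any two directed walks of the same length are related by an automorphism. We construct such a digraph from one quadratic equation. The automorphism that carries a fixed walk to a prescribed one is given by a closed formula, and checking it amounts to multiplying out two brackets.

Cameron, Praeger and Wormald \cite{CPW} conjectured that a connected highly arc transitive digraph that maps onto the integer line with finite fibers is made of complete bipartite pieces. Counterexamples were found independently by DeVos, Mohar and \v{S}\'amal \cite{DMS} and by Neumann \cite{N}. Their smallest examples are isomorphic, with fibers of size $9$ and valency $6$. M\"oller, Poto\v{c}nik and Seifter \cite{MPS} later showed that the conjecture is true for prime valency. Our counterexample is smaller than the earlier ones and, to our knowledge, new. Its verification needs no auxiliary digraph, no case distinction and no induction.

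Section~\ref{sec.hat} fixes the terminology and Section~\ref{sec.idea} explains the idea. The whole proof is in Section~\ref{sec.counter}, and it uses no outside result. Section~\ref{sec.rem} compares it with earlier work and shows that the example cannot be made smaller. Section~\ref{sec.more} gives further examples.

\subsection{Highly arc transitive digraphs}\label{sec.hat}

We write $u\to v$ if $(u,v)$ is an edge. An \textbf{$n$-arc} is a sequence $v_0\to v_1\to\dots\to v_n$, and a \textbf{line} is a two-way infinite sequence of this kind. A digraph is \textbf{highly arc transitive (HAT)} if, for each $n\ge0$, its $n$-arcs form one orbit of the automorphism group. Connectedness refers to the underlying undirected graph.

A walk is \textbf{alternating} if it uses its edges forwards and backwards in turn. The edges that lie on a common alternating walk with an edge $e$ span a subgraph $\Delta(e)$. In a HAT digraph $G$ these subgraphs are all isomorphic, and $\Delta(G)$ denotes any of them; it is the \textbf{associated digraph}. It is \textbf{complete bipartite} if it is bipartite and each of its initial vertices sends an edge to each of its terminal vertices.

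A digraph has \textbf{Property $Z$} if it admits a homomorphism $\varphi$ onto the digraph on $\Z$ with edges $i\to i+1$. The sets $\varphi^{-1}(i)$ are the \textbf{fibers}, and two consecutive fibers induce a \textbf{layer}. The subgraphs $\Delta(e)$ are then the components of the layers that contain an edge.

\begin{conj}[{\cite[Conjecture 3.3]{CPW}}]\label{conj}
Every connected HAT digraph with Property $Z$ and finite fibers has a complete bipartite associated digraph.
\end{conj}

\subsection{The substitution}\label{sec.idea}

Translating $y$ and $y'$ changes the product $yy'$ by a function of $y$ plus a function of $y'$. In the equation $z+x'=yy'$, the first can be absorbed into $z$ and the second into $x'$. We therefore give each vertex three coordinates $x,y,z$, where $x$ absorbs the corrections for its incoming edges and $z$ those for its outgoing edges. The corrections for different layers then never interfere.

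\section{The counterexample}\label{sec.counter}

Let $D$ be the digraph with vertex set $\Z\times\F_2^3$ and edges
\begin{equation}\label{eq.D}
(i;x,y,z)\to(i+1;x',y',z')\quad\Longleftrightarrow\quad z+x'=yy'.
\end{equation}
The coordinate $i$ gives $D$ Property $Z$, with fibers of size $8$.

\begin{lemma}\label{lemma}
The digraph $D$ is connected, each of its arcs extends to a line, and some $\Delta(e)$ is not complete bipartite.
\end{lemma}

\begin{proof}
Every vertex of fiber $i$ is joined to every vertex of fiber $i+2$ by
\[
(i;x,y,z)\to(i+1;-z,0,-x')\to(i+2;x',y',z').
\]
This gives the first two claims. For the third, the walk
\[
(0;0,0,0)\to(1;0,0,0)\leftarrow(0;0,1,0)\to(1;1,1,0)
\]
is alternating, but there is no edge from its first vertex to its last.
\end{proof}

\begin{prop}\label{prop}
The digraph $D$ is HAT.
\end{prop}

\begin{proof}
Shifting $i$ is an automorphism, and arcs extend to lines. So it suffices to map the line $((i;0,0,0))_{i\in\Z}$ to an arbitrary line $((i;a_i,b_i,c_i))_{i\in\Z}$ by an automorphism. Put
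\begin{equation}\label{eq.psi}
\psi(i;x,y,z)=(i;\ x+a_i+b_{i-1}y,\ \ y+b_i,\ \ z+c_i+yb_{i+1}).
\end{equation}
Then $\psi(i;0,0,0)=(i;a_i,b_i,c_i)$, and $\psi$ permutes each fiber, since the image determines first $y$ and then $x$ and $z$. The images of $(i;x,y,z)$ and $(i+1;x',y',z')$ form an edge if and only if
\[
(z+c_i+yb_{i+1})+(x'+a_{i+1}+b_iy')=(y+b_i)(y'+b_{i+1}).
\]
Along the given line we have $c_i+a_{i+1}=b_ib_{i+1}$, so this equation reduces to $z+x'=yy'$. Hence $\psi$ is an automorphism.
\end{proof}

Lemma~\ref{lemma} and Proposition~\ref{prop} together prove the following.

\begin{thm}[{\cite{DMS,N}}]\label{thm}
Conjecture~\ref{conj} is false: some connected HAT digraph with Property $Z$ and finite fibers has an associated digraph that is not complete bipartite.
\end{thm}

\section{Remarks}\label{sec.rem}

\subsection{On the earlier proofs}

Neumann \cite{N} builds his example as a layerwise product. He checks a shift and seven local automorphisms, and composes them along a given arc. The simplest earlier proof we know is that of DeVos, Mohar and \v{S}\'amal \cite[Section 3]{DMS}, which covers a whole family of digraphs. They start from an arc transitive template, lift its automorphisms, and match two arcs by repeatedly correcting the first place where they differ. In Section~\ref{sec.counter}, formula \eqref{eq.psi} replaces the template, the lifting and the iteration.

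The idea of giving a vertex one coordinate that matters only for incoming edges and one that matters only for outgoing edges comes from \cite[Construction 2]{DMS}. The complete bipartite layers in Neumann's factors serve the same purpose, and he too maps every arc to one fixed line. Our equation is the familiar incidence relation between the points and the non-vertical lines of an affine plane; see \cite{LW} for graphs defined by such equations. On a single layer, $\psi$ induces one of the standard symmetries of that relation. What we add is the gluing in \eqref{eq.D}, where the same coordinate $y$ enters the equations on both sides of a vertex, and the treatment of a whole line in one step.

The latter also shortens the proof for the earlier example. That digraph has vertex set $\Z\times\{0,1,2\}^2$, with $(i;x,z)\to(i+1;x',z')$ if and only if $z\ne x'$. Given a line $((i;a_i,c_i))_{i\in\Z}$, let $\pi_i$ be the permutation of $\{0,1,2\}$ with $\pi_i(0)=c_i$ and $\pi_i(1)=a_{i+1}$. Then $(i;x,z)\mapsto(i;\pi_{i-1}(x),\pi_i(z))$ is an automorphism that takes the line $((i;1,0))_{i\in\Z}$ to the given one. It applies the local automorphisms of \cite{DMS} in all layers at once.

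\subsection{M\"oller's digraph}

According to \cite[Section 3.2]{N}, an earlier candidate of M\"oller had an alternating $8$-cycle of copies of $K_{2,2}$ as its associated digraph, but was not transitive. This is also the associated digraph of $D$. Indeed, \eqref{eq.D} defines a $2$-regular bipartite graph between the four pairs $(y,z)$ and the four pairs $(x',y')$. It has no $4$-cycle, since two points lie on at most one line of the plane, so it is an $8$-cycle. The unused coordinates $x$ and $z'$ double each vertex. So M\"oller's building block does yield a counterexample when it is glued as in \eqref{eq.D}.

\subsection{On the size of the example}

In \eqref{eq.D} we may choose $y'$ and $z'$ freely, and they determine $x'$. So $D$ has valency $4$. The next statement is not needed for Theorem~\ref{thm}. Its bound on the valency also follows from \cite{MPS}, and the notion of clones is taken from \cite{DMS}.

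\begin{prop}
Every counterexample to Conjecture~\ref{conj} has valency at least $4$ and fibers of size at least $8$.
\end{prop}

\begin{proof}
Let $G$ be a counterexample, with fibers $F_i$. As $G$ is connected, $\varphi$ is unique up to an additive constant, so automorphisms permute the fibers by translations. Hence all fibers have the same size $m$, and the group $K$ of automorphisms preserving every fiber is transitive on the $n$-arcs that start in any given fiber. Counting the edges of a layer shows that the in-valency and the out-valency have a common value $d$. We have $d\ge2$, since otherwise $\Delta(G)$ is a single edge.

Call two vertices \emph{left clones} if they have the same in-neighbors, and \emph{right clones} if they have the same out-neighbors. By vertex transitivity, all left classes have the same size $s$ and all right classes the same size $t$. Both numbers divide $m$. If $s=1$, an automorphism fixing $F_0$ pointwise also fixes $F_1,F_2,\dots$ pointwise. Then $K$ induces at most $m!$ permutations on $\bigcup_{i\ge0}F_i$, although it is transitive on the $md^n$ arcs of length $n$ starting in $F_0$. This is impossible for large $n$. So $s\ge2$, and by reversing all edges $t\ge2$.

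In $\Delta(G)$, identify right clones among the initial vertices and left clones among the terminal vertices. The resulting bipartite graph $B$ is connected and not complete, with degree $d/s$ on one side and $d/t$ on the other. Neither degree is $1$, as $B$ would then be a star. Thus $d\ge2s\ge4$. Since $B$ is not complete, each side has at least three vertices, so $m\ge3s$ and $m\ge3t$.

Suppose that $m<8$. Then $m=6$ and $s=t=2$, each layer is connected, and $B$ is a hexagon. The left classes and the right classes form two perfect matchings of $F_i$. As $K$ is transitive on $F_i$, these matchings either coincide or form a hexagon together. In both cases, an element of $K$ that preserves each left class in $F_i$ preserves each right class in $F_i$. Since $B$ is a hexagon, it then preserves each left class in $F_{i+1}$. Hence the subgroup of $K$ preserving each of the three left classes in $F_0$, whose index is at most $6$, preserves every left class in $\bigcup_{i\ge0}F_i$. So the $3$-arcs starting in $F_0$ pass through at most $6$ different sequences of left classes. But every vertex has out-neighbors in two left classes, which gives at least $2^3$ such sequences, a contradiction.
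\end{proof}

\section{More constructions}\label{sec.more}

The proofs in Section~\ref{sec.counter} use only the ring axioms and $1\ne0$. We may therefore replace $\F_2$ in \eqref{eq.D} by any finite ring with $q\ge2$ elements. This gives a counterexample to Conjecture~\ref{conj} with fibers of size $q^3$ and valency $q^2$ for every integer $q\ge2$.

\end{document}
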